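\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcounter{para}[section]
\newcommand{\para}{\medskip\stepcounter{para}\noindent{\bf\thesection.\arabic{para}}\ \ }
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\ov}{\overline}
\newcommand{\dist}{\operatorname{dist}}
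\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\title{On Natural Boundaries for the Dirichlet Problem\\ in Algebraic Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the analytic continuation of solutions of the Dirichlet problem with entire data in a plane domain with smooth algebraic boundary. When the Schwarz function has no finite singularity outside the domain, and the domain is not an ellipse, we show that every solution either is entire or has a natural boundary, which does not depend on the data. We obtain the same natural boundary for the Helmholtz equation, and examples in every dimension.
\end{abstract}

\section{Introduction}

\para
Let $\Omega\subset\C$ be a bounded domain whose boundary is a regular analytic Jordan curve contained in a real algebraic curve. We consider the Dirichlet problem
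\begin{equation}\label{DP}
\Delta u=0\ \text{ in }\Omega,\qquad u=P(z,\bar z)\ \text{ on }\partial\Omega,
\end{equation}
with a \emph{real entire datum}: $P$ is holomorphic on $\C^2$ and $P(z,\bar z)$ is real. The Schwarz function $S$ is the holomorphic function near $\partial\Omega$ which equals $\bar z$ on $\partial\Omega$. We call $\Omega$ a \emph{Laurent domain} if $S$ extends holomorphically to all of $\C\setminus\Omega$. Ellipses (discs included) are Laurent domains, and so are smooth hypotrochoids. Every analytic Jordan curve is a $C^\infty$ limit of boundaries of Laurent domains. We shall prove

\begin{theorem}\label{thmA}
Let $\Omega$ be a Laurent domain other than an ellipse. There is a bounded simply connected domain $T\supset\ov\Omega$ such that, for every real entire datum, the solution $u$ of \eqref{DP} extends harmonically to $T$ and one of the following holds.
\begin{enumerate}[(a)]
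\item $u$ extends harmonically to $\C$.
\item $\int_W|\nabla u|^2=\infty$ whenever $D$ is an open disc meeting $\partial T$ and $W$ is a component of $T\cap D$. In particular $\partial T$ is a natural boundary for $u$.
\end{enumerate}
The datum $|z|^2$ always falls under case (b).
\end{theorem}

By ``natural boundary'' we mean that $u$ cannot be continued analytically along any path leading from $T$ to $\partial T$. Equivalently, there is no $a\in T$ at which the germ of $u$ extends to a ball with centre $a$ and radius larger than $\dist(a,\partial T)$. The domain $T$ is defined in Section~\ref{secRefl} by iterating the map $\ov S$, and Remark~\ref{remCrit} tells which case occurs for a given datum.

The phenomenon is not tied to the Laplace equation or to the plane. In the next two statements, $\Omega$ and $T$ are as in Theorem~\ref{thmA}.

\begin{theorem}\label{thmB}
Let $\Lambda$ be the complement in $\C$ of the Dirichlet spectrum of $\Omega$, and let $P$ be the constant $1$ or a datum falling under case (b). For every $\lambda\in\Lambda$, the solution of
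\[
\Delta u+\lambda u=0\ \text{ in }\Omega,\qquad u=P(z,\bar z)\ \text{ on }\partial\Omega
\]
extends analytically to $T$. It has $\partial T$ as a natural boundary, except for $\lambda$ in a discrete subset of $\Lambda$.
\end{theorem}

\begin{theorem}\label{thmC}
Let $N\ge3$. For $X\subset\C$ put $X_R=\{(x,x')\in\R\times\R^{N-1}\mid x+i(|x'|-R)\in X\}$. For all sufficiently large $R$, the domain $\Omega_R$ is bounded, with smooth algebraic boundary, and the harmonic function in $\Omega_R$ with boundary values $x^2+|x'|^2$ extends to $T_R$ and has $\partial T_R$ as a natural boundary.
\end{theorem}

\para
Let us place these results in context. The solution of a \emph{Cauchy} problem with entire data on $\partial\Omega$ can be continued wherever $S$ can, so it has finitely many singular points \cite{Dav,KL18}. Locating the singularities for the Dirichlet problem is much harder; this question is the subject of the survey \cite{KL10} by Khavinson and Lundberg. Three kinds of behaviour have been described.
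\begin{enumerate}[--]
\item In an ellipse, entire data give entire solutions, by a theorem of Khavinson and Shapiro \cite{KS}. Their conjectured converse was recently proved in the plane, in its polynomial form \cite{SZ,LR}.
\item In a simply connected quadrature domain, polynomial data give algebraic solutions \cite{Ebe,BEKS}, with finitely many singular points.
\item In the domain $x^4+y^4<1$, Ebenfelt \cite{Ebe} found that the datum $|z|^2$ produces an infinite discrete set of singularities. This is the earlier work closest to ours.
\end{enumerate}
For the Helmholtz equation, the work of Millar \cite{Mil} identifies two sources of singularities: those of the data and those of the Schwarz function. This description guides the analysis of numerical methods for both equations \cite{BB,Tre,Cos}.

These works leave open whether, for a single smooth algebraic boundary curve, the singularities must be isolated, and whether they must originate in the two sources above. (Non-isolated singularities are classical for boundaries made of several circles or circular arcs, where a reflection group is present.) Our theorems answer both questions in the negative. In a Laurent domain with entire data neither source is present at finite distance, and yet natural boundaries occur in every such domain but the ellipse.

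We do not treat domains whose Schwarz function is singular at a finite exterior point, and we do not determine the exceptional values of $\lambda$ in Theorem~\ref{thmB}.

\para
As in \cite{Ebe} and in the work of Hansen and Shapiro \cite{HS}, we start by turning the boundary condition into a functional equation. We read it as a cohomological equation $v-v\circ\sigma=g$ over the Schwarz reflection $\sigma=\ov S$, whose dynamics was introduced by Lee and Makarov \cite{LM}. Iterated reflection has also served to continue conformal maps, in the study of Bergman polynomials \cite{DM}.

The heart of the proof is a rigidity statement of the kind initiated by Liv\v sic \cite{Liv}, and close in spirit to Zdunik's work on rational maps \cite{Zdu}. If $v$ has finite energy near one point of $\partial T$, then it continues along \emph{all} paths outside $\ov\Omega$ that avoid a finite set, with bounds independent of the branch. This takes us to the point at infinity, where the equation can be solved by Fourier series. One difficulty is that $\sigma$ may have smaller degree on $T$ than at infinity, so that only a negligible part of its inverse branches is available. Another is that nothing is assumed on its critical orbits. We borrow Przytycki's coding trees \cite{Prz}, the count of univalent inverse branches of \cite{FLM,Lyu} and, for Theorems~\ref{thmB} and~\ref{thmC}, Lewy's reflection argument \cite{Lew}.

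\para
Here is the plan of the article.
\begin{enumerate}[--]
\item Section~\ref{secRefl} constructs $T$ and continues the solutions to it.
\item Section~\ref{secObs} defines an obstruction to further continuation, and reduces Theorem~\ref{thmA} to three lemmas.
\item Sections~\ref{secLocal}, \ref{secPaths} and~\ref{secInf} prove these lemmas.
\item Section~\ref{secOther} proves Theorems~\ref{thmB} and~\ref{thmC}.
\end{enumerate}

\section{The Schwarz reflection and the domain $T$}\label{secRefl}

\para
Let $\varphi$ map $\{|\xi|>1\}\cup\{\infty\}$ conformally onto $E:=\widehat\C\setminus\ov\Omega$, with $\varphi(\infty)=\infty$. It is univalent slightly beyond the unit circle, and near this circle
\[
S(\varphi(\xi))=\ov{\varphi(1/\bar\xi)} .
\]
If $\Omega$ is a Laurent domain, then $S$ is algebraic and single-valued near $\infty$, so it has at most a pole there. The identity then continues $\varphi$ to $\C\setminus\{0\}$ and shows that
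\[
\varphi(\xi)=a_{-1}\xi+a_0+a_1\xi^{-1}+\dots+a_d\xi^{-d}.
\]
Conversely, every such $\varphi$ which is univalent near $\{|\xi|\ge1\}$ defines a Laurent domain. Truncating the exterior map of an analytic Jordan curve gives the density mentioned in the introduction. The case $d\le1$ is that of ellipses, so from now on
\[
d\ge2,\qquad a_d\neq0 .
\]

The \emph{Schwarz reflection} $\sigma:=\ov S\colon\ov E\to\widehat\C$ is antiholomorphic and fixes $\partial\Omega$ pointwise. The only preimage of $\infty$ is $\infty$, with multiplicity $d$. We fix $R_0$ such that
\begin{equation}\label{R0}
\ov\Omega\subset\{|z|<R_0\},\qquad |\sigma(z)|>|z|\ \text{ for } R_0\le|z|<\infty .
\end{equation}

\begin{definition}
Put $E_0=E$, $E_{n+1}=\sigma^{-1}(E_n)$ and $K=\bigcap_n E_n$. We denote by $T$ the component of $\widehat\C\setminus K$ which contains $\ov\Omega$. For $n\ge1$, we denote by $T_n$ the component of $\widehat\C\setminus\ov{E_n}$ which contains $\ov\Omega$.
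\end{definition}

\begin{lemma}\label{lemT}
\begin{enumerate}[(i)]
\item The maps $\sigma\colon E_{n+1}\to E_n$ are proper of degree $d$. Each $E_n$ is connected, and $\ov{E_{n+1}}\subset E_n$.
\item The domains $T_n$ and $T=\bigcup_nT_n$ are simply connected, $T$ is bounded, and
\[
\sigma(T_1\setminus\Omega)\subset\ov\Omega,\qquad\sigma(T_{n+1}\setminus\Omega)\subset T_n .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The points of $E$ close to $\partial\Omega$ are mapped into $\Omega$, so $\ov{E_1}\subset E$. Properness follows from the compactness of $\ov E$, and the degree is read at $\infty$. Since $\sigma$ is open, $\ov{E_{n+1}}=\sigma^{-1}(\ov{E_n})$ for $n\ge1$, whence $\ov{E_{n+1}}\subset E_n$ by induction. Every component of $E_n$ is mapped onto $E$ by $\sigma^n$, so it contains $\infty$.

(ii) By (i), the sets $\ov{E_n}$ and $K=\bigcap\ov{E_n}$ are compact and connected, so their complementary components are simply connected. A path in $T$ misses some $\ov{E_n}$, so $T=\bigcup T_n$. By \eqref{R0}, $K$ contains $\{|z|\ge R_0\}$. The first inclusion holds because $T_1$ misses $E_1$. Finally, $\sigma(T_{n+1}\setminus\Omega)$ is connected, contains $\partial\Omega$ and misses $\ov{E_n}$.
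\end{proof}

\begin{example}
The map $\varphi(\xi)=\xi+\frac3{10}\xi^{-2}$ defines a rounded triangle. For $r>1$,
\[
\varphi(r)-\sigma(\varphi(r))=(r-r^{-1})\big(1-\tfrac3{10}(r+r^{-1})\big).
\]
Hence $\varphi(3)=91/30$ is a fixed point of $\sigma$, and the orbit of any point between $\varphi(1)$ and $\varphi(3)$ decreases until it enters $\ov\Omega$. Therefore $91/30\in\partial T$.
\end{example}

\para
Let $u$ solve \eqref{DP}, and write $u=2\RE f$ with $f$ holomorphic in $\Omega$. We set
\[
p(z):=P(z,S(z)),\qquad v:=\IM f,\qquad g:=\IM p .
\]
The function $p$ is holomorphic near $\C\setminus\Omega$. Note that $|\nabla u|=2|\nabla v|$.

\begin{lemma}\label{lemExt}
The function $f$ extends holomorphically to $T$, and
\begin{equation}\label{cohom}
v-v\circ\sigma=g\quad\text{on }T\setminus\Omega .
\end{equation}
\end{lemma}

\begin{proof}
Since $\RE(2f-p)=0$ on $\partial\Omega$, the reflection principle extends $f$ to a neighbourhood of $\ov\Omega$. The identity between holomorphic functions
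\[
f=p-\ov{f\circ\sigma}
\]
holds on $\partial\Omega$, hence near $\partial\Omega$. By Lemma~\ref{lemT}, its right-hand side extends $f$ to $T_1$, then to $T_2$, and so on. Its imaginary part is \eqref{cohom}.
\end{proof}

\para
We now describe $\sigma$ near $\partial T$. Put $A_n:=T\cap E_n$. These sets decrease to the empty set, so their areas tend to $0$. Each $T\setminus A_n=\ov T\setminus E_n$ is compact, because $\partial T\subset K$.

\begin{lemma}
Each $A_n$ is connected, and $\sigma\colon A_{n+1}\to A_n$ is proper, of a degree $k$ independent of $n$.
\end{lemma}

\begin{proof}
A component of $A_n$ whose closure missed $\partial T$ would be open and closed in $E_n$, which is impossible. Since $T$ is simply connected, $A_n$ contains a connected set with compact complement in $T$. All the components of $A_n$ meet this set, so there is only one.

By Lemma~\ref{lemT}, $A_{n+1}=T\cap\sigma^{-1}(A_n)$. Suppose that $z_j\in A_{n+1}$ and that $\sigma(z_j)$ converges in $A_n$. A limit point of $(z_j)$ lies in $E_{n+1}\cap\ov T$ and not in $K$, hence in $A_{n+1}$. This gives properness. All these maps have the degree of $\sigma\colon A_1\to A_0$.
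\end{proof}

\begin{notation}
Let $\nu$ be the number of critical values of $\sigma\colon E_1\to E$; it is finite. Let $\Pi_m$ be the finite set of points $\sigma^j(c)$, where $0\le j<m$ and $c$ is a critical value lying in $E_j$. The set $\Pi:=\bigcup_m\Pi_m$ is countable, contains the critical values of all the maps $\sigma^n\colon E_n\to E$, and satisfies $\sigma(\Pi\cap E_1)\subset\Pi$.

Fix $n_0$ such that $A:=A_{n_0}$ contains no critical value. Then
\[
\pi_n:=\sigma^n\colon A_{n_0+n}\to A
\]
is an unbranched covering of degree $k^n$. Fix $\zeta_0\in A\setminus\Pi$ and an open disc $D_0$ centred at $\zeta_0$ with $\ov{D_0}\subset A$. Put
\[
\cZ_n:=\pi_n^{-1}(\zeta_0),\qquad D_n:=\pi_n^{-1}(D_0),\qquad Y_n:=A_{n_0+n+1}\setminus A_{n_0+n+2}=\pi_n^{-1}(Y_0).
\]
For $\zeta\in\cZ_n$, let $\beta_\zeta$ be the inverse branch of $\pi_n$ on $D_0$ which sends $\zeta_0$ to $\zeta$. The sets $\beta_\zeta(D_0)$ form a partition of $D_n$.

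The set $Y_0$ is relatively compact in $A$. We choose a connected finite union of closed discs $C\subset A$ containing $Y_0\cup D_0\cup\cZ_1$, and $L$ such that every point of $C$ is joined to $\zeta_0$ by a path in $C$ of length at most $L$. Among these paths, $\eta_1,\dots,\eta_k$ lead from $\zeta_0$ to the $k$ points of $\cZ_1$.
\end{notation}

\begin{lemma}\label{lemLen}
There is a sequence $\varepsilon_n$ decreasing to $0$ such that, for every path in $C$ of length at most $L$, the squares of the lengths of its $k^n$ lifts by $\pi_n$ add up to at most $\varepsilon_n^2$. Moreover $k\ge2$.
\end{lemma}

\begin{proof}
Let $\rho=\dist(C,\partial A)$ and $z\in C$. The inverse branches $\beta$ of $\pi_n$ on the disc of centre $z$ and radius $\rho$ have disjoint images. Writing $|\beta'|$ for the conformal factor, the mean value inequality gives
\[
\pi\rho^2\sum_\beta|\beta'(z)|^2\le\operatorname{area}(A_{n_0+n}).
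\]
By the Cauchy--Schwarz inequality we may take $\varepsilon_n^2=L^2\operatorname{area}(A_{n_0+n})/(\pi\rho^2)$.

If $k=1$, every point of $Y_n$ lies within $\varepsilon_n$ of the only point of $\cZ_n$. But $Y_n$ meets every half-line issued from a point of $\Omega$, at the first point where the half-line hits $\ov{E_{n_0+n+2}}$. So the diameter of $Y_n$ is at least that of $\Omega$, a contradiction for large $n$.
\end{proof}

For $\zeta\in\cZ_n$, let $\zeta\cdot i$ be the endpoint of the lift of $\eta_i$ by $\pi_n$ which starts at $\zeta$. By uniqueness of lifts,
\begin{equation}\label{tree}
(\zeta,i)\mapsto\zeta\cdot i\ \text{ is a bijection }\ \cZ_n\times\{1,\dots,k\}\to\cZ_{n+1},
\end{equation}
and $\sigma(\zeta\cdot i)=\sigma(\zeta)\cdot i$ if $n\ge1$.

\section{An obstruction to analytic continuation}\label{secObs}

Let $\cZ$ be the set of sequences $\hat\zeta=(\zeta_n)_{n\ge0}$ with $\zeta_n\in\cZ_n$ and $\sigma(\zeta_{n+1})=\zeta_n$. It carries a probability measure for which each $\zeta_n$ is uniformly distributed. If $h$ is a complex-valued harmonic function near $\ov{D_n}$, we define $\Phi_n(h)\in L^2(\cZ\times D_0;\C^2)$ by
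\[
\Phi_n(h)(\hat\zeta,z):=\nabla(h\circ\beta_{\zeta_n})(z).
\]
The Dirichlet integral is conformally invariant, and $\sigma\circ\beta_{\zeta_n}=\beta_{\zeta_{n-1}}$. Thus, for $h$ harmonic in $T$,
\begin{equation}\label{Phin}
\|\Phi_n(h)\|=k^{-n/2}\|\nabla h\|_{L^2(D_n)},\qquad
\Phi_n(h)-\Phi_{n-1}(h)=\Phi_n(h-h\circ\sigma).
\end{equation}

\begin{definition}
A harmonic function $h$ on $T$ is \emph{tame} if
\[
\sum_{n\ge1}k^{-n/2}\,\|\nabla(h-h\circ\sigma)\|_{L^2(D_n)}<\infty .
\]
Its \emph{obstruction} is then the limit $\Phi(h)$ of $\Phi_n(h)$ in $L^2(\cZ\times D_0;\C^2)$.
\end{definition}

The function $v$ is tame by \eqref{cohom}, because $k\ge2$ and $\nabla g$ is bounded on $T\setminus\Omega$. Theorem~\ref{thmA} rests on three lemmas, proved in the next three sections.

\begin{lemma}\label{lemLocal}
Let $D$ be an open disc meeting $\partial T$, and let $W$ be a component of $T\cap D$. If $h$ is tame and $\int_W|\nabla h|^2<\infty$, then $\Phi(h)=0$.
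\end{lemma}

\begin{lemma}\label{lemPaths}
Suppose that $\Phi(v)=0$. Then there is a finite set $\Sigma\subset\Pi$ such that $v$ continues harmonically along every path in $X:=\C\setminus(\ov\Omega\cup\Sigma)$ starting at $\zeta_0$. On each compact subset of $X$, the gradients of all the branches so obtained have a common bound.
\end{lemma}

\begin{lemma}\label{lemInf}
Suppose that the conclusion of Lemma~\ref{lemPaths} holds. Then $u$ extends harmonically to $\C$. Moreover, if $p$ has a pole at $\infty$, its order is a multiple of $d$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The extension to $T$ is Lemma~\ref{lemExt}. If $\Phi(v)=0$, Lemmas~\ref{lemPaths} and~\ref{lemInf} give (a). If $\Phi(v)\ne0$, Lemma~\ref{lemLocal} shows that all the integrals in (b) are infinite. An extension of the germ of $u$ at $a\in T$ to a disc of centre $a$ and radius larger than $\dist(a,\partial T)$ would make one of them finite, so $\partial T$ is a natural boundary. For the datum $|z|^2$, the function $p=zS(z)$ has a pole of order $d+1$, and therefore $\Phi(v)\neq0$.
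\end{proof}

Observe that case (b) is thus equivalent to $\Phi(v)\ne0$.

\section{From one boundary point to the whole boundary}\label{secLocal}

We prove Lemma~\ref{lemLocal}. Let $\cW_n$ be the set of $\zeta\in\cZ_n$ such that $\beta_\zeta(D_0)\subset W$.

\begin{claim}\label{clEqui}
For every $\alpha\in(0,1)$ there is $m$ such that, for all $j\ge0$, the set $\sigma^m(\cW_{m+j})$ contains at least $(1-\alpha)k^j$ points of $\cZ_j$.
\end{claim}

\begin{proof}
Since $W\ne D$, there is a point $z_*\in\partial W\cap D$, and it lies on $\partial T$. Put $\delta=\dist(z_*,\partial D)$. A point $y\in W$ close to $z_*$ belongs to some $Y_m$, and $m\to\infty$ as $y\to z_*$. We choose $y$ so that
\[
|y-z_*|<\delta/2,\qquad(2+4/\alpha)\,\varepsilon_m<\delta/2 .
\]
By Lemma~\ref{lemLen}, a path in $T$ of length at most $\varepsilon_m$ joins $y$ to a point $\zeta\in\cZ_m$.

Each word $(i_1,\dots,i_j)$ defines a path in $T$ through the points $\zeta$, $\zeta\cdot i_1$, \dots, $\zeta\cdot i_1\cdots i_j$, made of $j$ lifts of the paths $\eta_i$. For fixed $i_{l+1}$, the step number $l+1$ has $k^l$ distinct possible starting points, by \eqref{tree}. By Lemma~\ref{lemLen} and the Cauchy--Schwarz inequality, its mean length is at most $k^{-l/2}\varepsilon_m$. The mean total length is therefore at most $4\varepsilon_m$, and at least $(1-\alpha)k^j$ words give a path of length at most $4\varepsilon_m/\alpha$.

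Let $\zeta'$ be the endpoint of such a path. Every point of $\beta_{\zeta'}(D_0)$ is joined to $y$ by a path in $T$ of length at most $(2+4/\alpha)\varepsilon_m$. This path stays in $D$, hence in $W$. So $\zeta'\in\cW_{m+j}$. Finally, the points $\sigma^m(\zeta')=\zeta_0\cdot i_1\cdots i_j$ are distinct.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemLocal}]
Write $\Phi_n=\Phi_n(h)$, and identify a subset of $\cZ_n$ with its preimage in $\cZ$. We have
\[
\|\Phi_n\mathbf 1_{\cW_n}\|^2\le k^{-n}\int_W|\nabla h|^2\longrightarrow0 .
\]
Fix $\alpha$ and $m$ as in Claim~\ref{clEqui}. Since $\|\Phi_{m+j}-\Phi_j\|\to0$ as $j\to\infty$, we get $\|\Phi_j\mathbf 1_{\cW_{m+j}}\|\to0$. Now $\Phi_j$ depends on $\hat\zeta$ only through $\zeta_j$, so
\[
\|\Phi_j\mathbf 1_{\sigma^m(\cW_{m+j})}\|^2\le k^m\,\|\Phi_j\mathbf 1_{\cW_{m+j}}\|^2\longrightarrow0 .
\]
It follows that $\|\Phi(h)\|\le\sup\|\Phi(h)\mathbf 1_{\mathcal E}\|$, the supremum being taken over the sets $\mathcal E\subset\cZ$ of measure at most $\alpha$. This tends to $0$ with $\alpha$.
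\end{proof}

\section{Continuation along paths}\label{secPaths}

We prove Lemma~\ref{lemPaths}. Choose $m_0$ with $2\nu k^{-m_0}\le1/4$ and put $\Sigma:=\Pi_{m_0}$.

\begin{claim}\label{clPoly}
Suppose that $\Phi(v)=0$. Let $\gamma$ be a polygonal path in $X\setminus\Pi$ starting at $\zeta_0$. Let $U\subset X\cap\{|z|<R\}$ be an open disc containing its endpoint, with $R\ge R_0$. Then $v$ continues along $\gamma$, the resulting germ extends to $U$, and this extension satisfies
\begin{equation}\label{unif}
\|\nabla v\|_{L^2(U)}\le5\,\|\nabla g\|_{L^2(E\cap\{|z|<R\})}.
\end{equation}
\end{claim}

\begin{proof}
Let $\gamma_1,\dots,\gamma_{l-1}$ be the segments of $\gamma$, and let $\gamma_l$ be the constant path at its endpoint. Choose $m$ with $2\nu lk^{-m}\le1/4$. For $i<l$, let $U_i$ be a bounded convex open neighbourhood of $\gamma_i$ in $E\setminus\Pi_m$. Put $U_l=U$.

\smallskip
\emph{Counting inverse branches.} Since $\gamma$ avoids $\Pi$, each $\beta_\zeta$ with $\zeta\in\cZ_n$ continues along $\gamma$ as a local inverse of $\sigma^n\colon E_n\to E$. Say that $\zeta$ is \emph{$i$-regular} if the germ obtained along $\gamma_i$ extends to an inverse branch $\beta_{\zeta,i}\colon U_i\to E_n$. In that case $\sigma(\zeta)$ is $i$-regular too (for $n\ge1$). Distinct $i$-regular points of $\cZ_n$ give distinct branches, and these have disjoint images.

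Suppose that $\zeta\in\cZ_j$ is $i$-regular and that the simply connected domain $\beta_{\zeta,i}(U_i)$ contains no critical value of $\sigma\colon E_1\to E$. Then the $k$ preimages of $\zeta$ in $\cZ_{j+1}$ are $i$-regular. By disjointness, at most $\nu$ of the domains $\beta_{\zeta,i}(U_i)$, $\zeta\in\cZ_j$, contain a critical value. None does if $U_i$ misses $\Pi_{j+1}$. Hence, for $i<l$, the proportion of points of $\cZ_n$ which are not $i$-regular is at most
\[
\sum_{j\ge m}\nu k^{-j}\le2\nu k^{-m}.
\]
For $i=l$ it is at most $2\nu k^{-m_0}$. Consequently the set $\cG_n$ of points of $\cZ_n$ which are $i$-regular for all $i$ has at least $k^n/2$ elements.

\smallskip
\emph{Averaging.} Define harmonic functions on $U_i$ by
\[
h_{n,i}:=\frac1{\#\cG_n}\sum_{\zeta\in\cG_n}\ \sum_{j=1}^n g\circ\beta_{\sigma^{n-j}(\zeta),\,i}.
\]
We have $h_{n,i}=h_{n,i+1}$ on the convex set $U_i\cap U_{i+1}$. Take $R_i\ge R_0$ with $U_i\subset\{|z|<R_i\}$ and $R_l=R$. By \eqref{R0}, all the iterated preimages of $U_i$ lie in $G_i:=E\cap\{|z|<R_i\}$. A point of $\cZ_j$ has $k^{n-j}$ preimages in $\cZ_n$. Using disjointness and the Cauchy--Schwarz inequality, we get
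\begin{align*}
\|\nabla h_{n,i}\|_{L^2(U_i)}
&\le2\sum_{j=1}^nk^{-j}\sum_{\substack{\zeta\in\cZ_j\\ i\text{-regular}}}\|\nabla g\|_{L^2(\beta_{\zeta,i}(U_i))}\\
&\le2\sum_{j\ge1}k^{-j/2}\,\|\nabla g\|_{L^2(G_i)}\ \le\ 5\,\|\nabla g\|_{L^2(G_i)}.
\end{align*}
By Montel's theorem, along a subsequence the holomorphic functions $-\partial_zh_{n,i}$ converge to functions $\omega_i$ on $U_i$, with $\omega_i=\omega_{i+1}$ on $U_i\cap U_{i+1}$.

Iterating \eqref{cohom} gives, on $D_0\cap U_1$,
\[
v+h_{n,1}=\frac1{\#\cG_n}\sum_{\zeta\in\cG_n}v\circ\beta_\zeta .
\]
The gradient of the right-hand side has norm at most $2k^{-n/2}\|\nabla v\|_{L^2(D_n)}=2\|\Phi_n(v)\|$ in $L^2(D_0)$, and this tends to $0$. Hence $\omega_1=\partial_zv$ near $\zeta_0$. The functions $\omega_i$ therefore continue $\partial_z v$ along $\gamma$, and the real function $v$ is continued by integration. The bound for $i=l$ gives \eqref{unif}.
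\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemPaths}]
Let $\gamma\colon[0,1]\to X$ start at $\zeta_0$, and let $\delta$ be its distance to $\partial X$. Since $\Pi$ is countable, there is a polygonal path $\tilde\gamma$ from $\zeta_0$ which avoids $\Pi$ and satisfies $|\tilde\gamma(t)-\gamma(t)|<\delta/10$. By Claim~\ref{clPoly}, the germ obtained at $\tilde\gamma(t)$ extends to the largest disc in $X$ centred at that point. These discs provide the continuation along $\gamma$. Estimate \eqref{unif} on the last disc bounds the gradient at $\gamma(1)$ in terms of $|\gamma(1)|$ and $\dist(\gamma(1),\partial X)$ only.
\end{proof}

\section{The equation near infinity}\label{secInf}

We prove Lemma~\ref{lemInf}.

\subsection{A normal form}

Put $\tau(s):=d\,\bar s$. In the coordinate $t=\log z-t_0$, for a suitable constant $t_0$, the map $\sigma$ lifts near $\infty$ to $\tilde\sigma(t)=\tau(t)+O(e^{-\RE t})$. As in B\"ottcher's theorem, the holomorphic maps $\tau^{-n}\circ\tilde\sigma^n$ converge uniformly on a right half-plane. Their limit $s=t+O(e^{-\RE t})$ commutes with the translation by $2\pi i$ and conjugates $\tilde\sigma$ to $\tau$.

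We thus get a half-plane $\HH=\{\RE s>s_0\}$, with $s_0>0$, and a universal covering $Z$ from $\HH$ onto a punctured neighbourhood of $\infty$, such that $e^{-s}$ is a local coordinate at $\infty$ and
\[
\sigma\circ Z=Z\circ\tau .
\]
We take $s_0$ so large that $Z(\HH)\subset X\cap E_1$.

For $m\in\Z\setminus\{0\}$, the harmonic functions $e_m(s):=\exp(|m|\RE s+im\IM s)$ satisfy $e_m\circ\tau=e_{-dm}$. Expanding $p\circ Z$ as a Laurent series in $e^s$, we can write
\[
g\circ Z=c_0+\sum_{m\ne0}c_me_m+g_- ,
\]
where $g_-=O(e^{-\RE s})$, $c_{-m}=\ov{c_m}$, and $c_m$ decays faster than any exponential in $|m|$. Put
\[
q:=\sum_{m\neq0}q_me_m+\sum_{l\ge0}g_-\circ\tau^l,\qquad q_m:=-\sum_{l\ge1}c_{m(-d)^l}.
\]
This is a real, $2\pi i$-periodic harmonic function on $\HH$. Since $q_{-dm}-q_m=c_{-dm}$,
\begin{equation}\label{rm}
r:=g\circ Z-q+q\circ\tau=c_0+\sum_{d\,\nmid\,m}r_me_m,\qquad r_m:=\sum_{l\ge0}c_{m(-d)^l}.
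\end{equation}

\begin{claim}\label{clEntire}
If $r_m=0$ for all $m$ not divisible by $d$, then $u$ extends harmonically to $\C$.
\end{claim}

\begin{proof}
We have $q=\IM F\circ Z$, with $F$ holomorphic on a punctured neighbourhood of $\infty$. By \eqref{rm}, the holomorphic function $p-F-\ov{F\circ\sigma}$ has constant imaginary part, so it is constant. Write $F=F_0+O(1/z)$ with $F_0$ entire. Then the function
\[
\xi\longmapsto P\big(\varphi(\xi),\ov{\varphi(1/\bar\xi)}\big)-F_0(\varphi(\xi))-\ov{F_0(\varphi(1/\bar\xi))}
\]
is holomorphic on $\C\setminus\{0\}$ and bounded near $\infty$. It is real on the unit circle, so by reflection it is bounded near $0$ too, and hence constant. Thus $u-2\RE F_0$ is constant on $\partial\Omega$, and therefore in $\Omega$.
\end{proof}

\subsection{Proof of Lemma~\ref{lemInf}}

By hypothesis, every branch of $v$ at a point of $Z(\HH)$ lifts to harmonic functions $\tilde v$ on $\HH$. Let $\cB$ be the set of all the functions $\tilde v-q$ so obtained. It is nonempty and invariant under the translations by $2\pi i\Z$. Fix $s_1>s_0$. There is $M$ such that
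\begin{equation}\label{bound}
|\nabla\psi|\le M\quad\text{on the line }\RE s=s_1,\ \text{ for all }\psi\in\cB .
\end{equation}

\begin{claim}\label{clLift}
For every $\psi\in\cB$, there are at least $k$ classes $a\in\Z/d\Z$ such that the function $s\mapsto\psi(\tau s+2\pi ia)+r(s)$ belongs to $\cB$.
\end{claim}

\begin{proof}
Write $\psi=\tilde v-q$, and choose $s_*\in\HH$ with $z_*:=Z(\tau s_*)\notin\Pi$. The germ of $\tilde v$ at $\tau s_*$ comes from the continuation of $v$ along a path $\gamma$ from $\zeta_0$ to $z_*$, which we may take to avoid $\Pi$. The lifts of $\gamma$ by $\sigma$ starting at the $k$ points of $\cZ_1$ avoid $\Pi$ too. They end at $k$ distinct points among the $d$ preimages $Z(s_*+2\pi ia/d)$ of $z_*$.

Join $\zeta_0$ to a point of $\cZ_1$ inside $A\setminus\Pi$, and then continue the identity $v=v\circ\sigma+g$ along the corresponding lift. We obtain a branch of $v$ which lifts to $s\mapsto\tilde v(\tau s+2\pi ia)+g(Z(s))$. Subtracting $q$ and using \eqref{rm} gives the claim.
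\end{proof}

Fix $\psi\in\cB$. For $n\ge0$ and $a\in\Z$, put
\[
\psi_{n,a}(s):=\psi(\tau^ns+2\pi ia)+r^{(n)}(s),\qquad r^{(n)}:=\sum_{j=0}^{n-1}r\circ\tau^j .
\]
Whether $\psi_{n,a}\in\cB$ depends only on $a$ modulo $d^n$. Let $\cA_n\subset\Z/d^n\Z$ be the set of classes for which this holds. We have
\[
\psi_{n,a}(\tau s+2\pi ib)+r(s)=\psi_{n+1,\,a+(-d)^nb}(s).
\]
By Claim~\ref{clLift}, every class of $\cA_n$ is therefore the reduction of at least $k$ classes of $\cA_{n+1}$. In particular $\#\cA_n\ge k^n$.

Let $m$ be an integer not divisible by $d$, and choose $l$ with $k^l>|m|$. The kernel of multiplication by $m$ in $\Z/d^l\Z$ has at most $|m|$ elements, so $\cA_l$ contains two classes whose difference is not in this kernel. For $n\ge l$, lift them to classes of $\cA_n$, represented by integers $a$ and $a'$. With $\theta:=2\pi(a-a')/(-d)^n$, we have $\tau^n(s+i\theta)=\tau^ns+2\pi i(a-a')$, so that $\psi$ disappears from the difference
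\[
\psi_{n,a'}(s+i\theta)-\psi_{n,a}(s)=r^{(n)}(s+i\theta)-r^{(n)}(s).
\]
By \eqref{bound}, the derivative of this function along the line $\RE s=s_1$ is bounded by $2M$. The frequencies $m'(-d)^j$, with $d\nmid m'$, which occur in $r^{(n)}$ are pairwise distinct. Taking the Fourier coefficient of index $\mu:=m(-d)^{n-l}$, we get
\[
|\mu|\,e^{|\mu|s_1}\,|r_m|\,\big|e^{2\pi im(a-a')/(-d)^l}-1\big|\le2M .
\]
The last factor on the left is nonzero and independent of $n$. Letting $n\to\infty$ gives $r_m=0$.

By Claim~\ref{clEntire}, $u$ extends harmonically to $\C$. If $p$ had a pole of order $m$ with $d\nmid m$, we would have $r_m=c_m\ne0$. This completes the proof of Lemma~\ref{lemInf}, and of Theorem~\ref{thmA}. \qed

\begin{remark}\label{remCrit}
Case (a) of Theorem~\ref{thmA} thus holds if and only if all the numbers $r_m$ of \eqref{rm} vanish. They are computed from the expansion of $p$ at infinity, without solving \eqref{DP}. For a polynomial datum this is a finite list of linear conditions, and when they hold the solution is a polynomial.
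\end{remark}

\section{The Helmholtz equation and an arbitrary number of dimensions}\label{secOther}

\para
Let $B$ be an open disc centred at $0$ and containing $\ov T$, and let $\Lambda\subset\C$ be a domain. Let $V$ and $P$ be holomorphic on $B\times B\times\Lambda$. Suppose that $\lambda\mapsto u_\lambda\in C(\ov\Omega)$ is holomorphic and that
\begin{equation}\label{Schr}
\Delta u_\lambda+V(z,\bar z,\lambda)\,u_\lambda=0\ \text{ in }\Omega,\qquad u_\lambda=P(z,\bar z,\lambda)\ \text{ on }\partial\Omega .
\end{equation}
Fix $b\in\Omega$, and write $G^*$ for the complex conjugate of a set $G$. We use two facts from Vekua's theory \cite[Ch.~I]{Vek}, valid for a simply connected domain $G\subset B$.
\begin{enumerate}[(V1)]
\item Every solution of the differential equation in $G$ has the form $\cU(z,\bar z)$, with $\cU$ holomorphic on $G\times G^*$.
\item If $b\in G$, these functions $\cU$ are exactly the functions
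\begin{equation}\label{Vek}
\cU(z,w)=f(z)+\tilde f(w)+\int_b^zK_1(t,z,w)f(t)\,dt+\int_{\bar b}^wK_2(t,z,w)\tilde f(t)\,dt,
\end{equation}
with $f$ holomorphic on $G$, $\tilde f$ holomorphic on $G^*$ and $f(b)=\tilde f(\bar b)$. One has $\cU(z,\bar b)=f(z)+f(b)$ and $\cU(b,w)=\tilde f(w)+f(b)$. The kernels are derivatives of the Riemann function; they are independent of $G$ and holomorphic on $B^3\times\Lambda$.
\end{enumerate}
We also use the fact that a Volterra equation of the second kind with holomorphic kernel and right-hand side has a unique holomorphic solution on a simply connected Riemann domain.

\begin{proposition}\label{propFam}
There is a holomorphic function $\cU$ on $T\times T^*\times\Lambda$ with $u_\lambda(z)=\cU(z,\bar z,\lambda)$. The harmonic functions
\[
h_\lambda(z):=\cU(z,\bar b,\lambda)-\cU(b,\bar z,\lambda)=f(z)-\tilde f(\bar z)
\]
are tame, and $\Phi_n(h_\lambda)$ converges locally uniformly in $\lambda$, so that $\Phi(h_\lambda)$ is holomorphic in $\lambda$. If $\Phi(h_\lambda)\ne0$, then $\partial T$ is a natural boundary for $u_\lambda$.
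\end{proposition}

\begin{proof}
\emph{Extension to $T$.} Fix $\lambda$. The solution is analytic up to the boundary \cite{MN}, so $f$ and $\tilde f$ are holomorphic near $\ov\Omega$ and $\ov\Omega^*$. Near $\partial\Omega$, the boundary condition gives
\begin{equation}\label{two}
\cU(z,S(z))=P(z,S(z)),\qquad\cU(\sigma(z),\bar z)=P(\sigma(z),\bar z).
\end{equation}
Suppose that $f$ and $\tilde f$ are holomorphic on $T_n$ and $T_n^*$; for $n=0$, read neighbourhoods of $\ov\Omega$ and $\ov\Omega^*$. Insert \eqref{Vek} in the first identity, and split the integral of $f$ at a point of $\partial\Omega$. By Lemma~\ref{lemT}, we get a Volterra equation for $f$ whose kernel and right-hand side are holomorphic for $z$ near $T_{n+1}\setminus\Omega$. Thus $f$ continues along every path of this annulus. It is single-valued along $\partial\Omega$, so it extends to $T_{n+1}$. The second identity extends $\tilde f$ in the same way. By induction, $\cU(\cdot,\cdot,\lambda)$ extends to $T\times T^*$, and \eqref{two} holds on $T\setminus\Omega$.

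The function $u_\lambda(z)$ solves the elliptic equation $(\Delta_z+\Delta_\lambda+V)u=0$, so it is analytic in $(z,\lambda)$. Hence $\cU$ is holomorphic near $\{(b,\bar b)\}\times\Lambda$. We now apply Hartogs' lemma: if a holomorphic function on $G_0\times\Lambda_0$ extends, for each $\lambda\in\Lambda_0$, to a fixed connected open set $G\supset G_0$, then the extension is holomorphic on $G\times\Lambda_0$. So $\cU$ is holomorphic on $T\times T^*\times\Lambda$.

\smallskip
\emph{Growth.} The constants below are locally uniform in $\lambda$. Put $\chi(z):=|f(z)|+|\tilde f(\bar z)|$, and let $I(z)$ be the infimum of $\int\chi\,|dt|$ over the paths from $b$ to $z$ in $T$. On $T\setminus\Omega$, set
\[
g_1(z):=f(z)+\tilde f\big(\ov{\sigma(z)}\big),\qquad g_2(z):=\tilde f(\bar z)+f(\sigma(z)).
\]
Then $h_\lambda-h_\lambda\circ\sigma=g_1-g_2$, and \eqref{Vek} and \eqref{two} give
\begin{equation}\label{gi}
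|g_i|\le\kappa\,(1+I+I\circ\sigma),\qquad|\nabla g_i|\le\kappa\,(1+I+I\circ\sigma+\chi+\chi\circ\sigma)
\end{equation}
for some constant $\kappa$. Let $M_n$ be the maximum of $\chi$ on $C_n:=\pi_n^{-1}(C)$. By Lemma~\ref{lemLen}, a point of $C_n$ is joined to $\cZ_n$ by a path in $C_n$ of length at most $\varepsilon_n$. By \eqref{tree}, a point of $\cZ_{j+1}$ is joined to $\cZ_j$ by a path in $C_j$ of length at most $\varepsilon_j$. Hence $I\le I(\zeta_0)+\sum_{j\le n}\varepsilon_jM_j$ on $C_n$. Since $\chi\le\chi\circ\sigma+|g_1|+|g_2|$, we obtain
\[
M_{n+1}\le M_n+\kappa'\Big(1+\sum_{j\le n+1}\varepsilon_jM_j\Big).
\]
Choose $j_0$ with $\kappa'\varepsilon_{j_0}\le1/100$. For $n\ge j_0$ this gives
\[
\tfrac{99}{100}M_{n+1}\le M_n+\kappa''+\tfrac1{100}\sum_{j\le n}M_j .
\]
Let $\theta=5/4$, so that $\sum_{j\le n}\theta^j\le5\theta^n$. By induction $M_n\le M\theta^n$ for all $n$, provided that $M\ge10\kappa''$ and $M\ge M_0,\dots,M_{j_0}$. By \eqref{gi}, the gradient of $h_\lambda-h_\lambda\circ\sigma$ is $O(\theta^n)$ on $D_n\subset C_n$. As $\theta<\sqrt k$, this proves tameness and, by \eqref{Phin}, the locally uniform convergence.

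\smallskip
\emph{Natural boundary.} Suppose that the germ of $u_\lambda$ at $a\in T$ extends to a disc $D'\subset B$ with centre $a$ and radius larger than $\dist(a,\partial T)$. By (V1), the germ of $\cU(\cdot,\bar a)$ at $a$ extends to $D'$. For $w=\bar a$, formula \eqref{Vek} is a Volterra equation for $f$, so the germ of $f$ extends to $D'$. Likewise for $z\mapsto\tilde f(\bar z)$. Let $D$ be a slightly smaller concentric disc. Then $\nabla h_\lambda$ is bounded on the component of $T\cap D$ containing $a$, and Lemma~\ref{lemLocal} gives $\Phi(h_\lambda)=0$.
\end{proof}

\para
We can now conclude. Let $u_*=2\RE f_*$ be the solution of \eqref{DP} for the datum $|z|^2$, and put $v_*=\IM f_*$. We know that $\Phi(v_*)\ne0$. By \eqref{Phin}, harmonic polynomials have zero obstruction.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Apply Proposition~\ref{propFam} with $V=\lambda$. Since $\Lambda$ is connected, it is enough to check that $\Phi(h_\lambda)$ is not identically zero. If $P$ falls under case (b), then $h_0$ equals $2iv$ up to a constant, and $\Phi(h_0)\ne0$.

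If $P=1$, the derivative of $u_\lambda$ at $\lambda=0$ has Laplacian $-1$ and vanishes on $\partial\Omega$, so it is $(u_*-|z|^2)/4$. The derivative of $h_\lambda$ at $0$ is then $\frac i2v_*$ plus an affine function. By locally uniform convergence, the derivative of $\Phi(h_\lambda)$ at $0$ is $\frac i2\Phi(v_*)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
If $\partial\Omega$ lies in the zero set of a polynomial $Q(x,y)$, then $\partial\Omega_R$ lies in that of $Q(x,|x'|-R)\,Q(x,-|x'|-R)$, a nonzero polynomial in $(x,x')$. For large $R$ it is a smooth compact hypersurface.

Put $\lambda=1/R$, $y=|x'|-R$ and $\alpha=(N-2)/2$. By uniqueness, the harmonic function $u$ of the statement depends only on $z=x+iy$. The function
\[
H:=R^2+2R^2\int_0^{\lambda y}(1+t)^{2-N}\,dt
\]
is harmonic for $x'\ne0$. Moreover $|x'|^2-H=y^2J(\lambda y)$, where $J$ is holomorphic in the unit disc, independent of $R$, and $J(0)=N-1$. A direct computation shows that $u_\lambda:=(1+\lambda y)^\alpha(u-H)$ solves \eqref{Schr} with
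\[
V=-\frac{\alpha(\alpha-1)\lambda^2}{(1+\lambda y)^2},\qquad P=(1+\lambda y)^\alpha\big(x^2+y^2J(\lambda y)\big).
\]
With $x=(z+w)/2$ and $y=(z-w)/(2i)$, these functions are holomorphic on $B\times B\times\Lambda$ if $\Lambda$ is a small disc centred at $0$. After shrinking $\Lambda$, a Neumann series shows that \eqref{Schr} has a unique solution, holomorphic in $\lambda\in\Lambda$.

For $\lambda=0$ we find the Laplace equation with datum
\[
x^2+(N-1)y^2=\tfrac N2|z|^2-\alpha\RE z^2 ,
\]
so $\Phi(h_0)=iN\Phi(v_*)\ne0$. By Proposition~\ref{propFam}, for all small $\lambda$ the function $u_\lambda$ extends to $T$ and has $\partial T$ as a natural boundary.

Therefore $u$ extends harmonically to $T_R$ for all large $R$. The distance from a point of $T_R$ to $\partial T_R$ is attained in its meridian half-plane. An extension of $u$ to a larger ball would thus restrict to an extension of $u_\lambda$ to a larger disc, which does not exist.
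\end{proof}

\begin{thebibliography}{BEKS06}

\bibitem[BB08]{BB} A.~H. Barnett and T.~Betcke, Stability and convergence of the method of fundamental solutions for Helmholtz problems on analytic domains, \emph{J. Comput. Phys.} 227 (2008), 7003--7026.

\bibitem[BEKS06]{BEKS} S.~R. Bell, P.~Ebenfelt, D.~Khavinson and H.~S. Shapiro, On the classical Dirichlet problem in the plane with rational data, \emph{J. Anal. Math.} 100 (2006), 157--190.

\bibitem[Cos26]{Cos} S.~Costa, AAA least squares solution of Helmholtz problems, arXiv:2601.19020.

\bibitem[Dav74]{Dav} P.~J. Davis, \emph{The Schwarz Function and its Applications}, Carus Math. Monographs 17, 1974.

\bibitem[DM10]{DM} P.~Dragnev and E.~Mi\~na-D\'iaz, Asymptotic behavior and zero distribution of Carleman orthogonal polynomials, \emph{J. Approx. Theory} 162 (2010), 1982--2003.

\bibitem[Ebe92]{Ebe} P.~Ebenfelt, Singularities encountered by the analytic continuation of solutions to Dirichlet's problem, \emph{Complex Variables} 20 (1992), 75--91.

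\bibitem[FLM83]{FLM} A.~Freire, A.~Lopes and R.~Ma\~n\'e, An invariant measure for rational maps, \emph{Bol. Soc. Brasil. Mat.} 14 (1983), 45--62.

\bibitem[HS94]{HS} L.~J. Hansen and H.~S. Shapiro, Functional equations and harmonic extensions, \emph{Complex Variables} 24 (1994), 121--129.

\bibitem[KL10]{KL10} D.~Khavinson and E.~Lundberg, The search for singularities of solutions to the Dirichlet problem: recent developments, \emph{CRM Proc. Lecture Notes} 51 (2010), 121--132.

\bibitem[KL18]{KL18} D.~Khavinson and E.~Lundberg, \emph{Linear Holomorphic Partial Differential Equations and Classical Potential Theory}, Math. Surveys Monogr. 232, Amer. Math. Soc., 2018.

\bibitem[KS92]{KS} D.~Khavinson and H.~S. Shapiro, Dirichlet's problem when the data is an entire function, \emph{Bull. London Math. Soc.} 24 (1992), 456--468.

\bibitem[Lew59]{Lew} H.~Lewy, On the reflection laws of second order differential equations in two independent variables, \emph{Bull. Amer. Math. Soc.} 65 (1959), 37--58.

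\bibitem[Liv72]{Liv} A.~N. Liv\v sic, Cohomology of dynamical systems, \emph{Math. USSR Izv.} 6 (1972), 1278--1301.

\bibitem[LM16]{LM} S.-Y. Lee and N.~G. Makarov, Topology of quadrature domains, \emph{J. Amer. Math. Soc.} 29 (2016), 333--369.

\bibitem[LR26]{LR} E.~Lundberg and H.~Render, A characterization of ellipses conjectured by Khavinson and Shapiro, arXiv:2612.47130.

\bibitem[Lyu83]{Lyu} M.~Lyubich, Entropy properties of rational endomorphisms of the Riemann sphere, \emph{Ergodic Theory Dynam. Systems} 3 (1983), 351--385.

\bibitem[Mil80]{Mil} R.~F. Millar, The analytic continuation of solutions to elliptic boundary value problems in two independent variables, \emph{J. Math. Anal. Appl.} 76 (1980), 498--515.

\bibitem[MN57]{MN} C.~B. Morrey and L.~Nirenberg, On the analyticity of the solutions of linear elliptic systems of partial differential equations, \emph{Comm. Pure Appl. Math.} 10 (1957), 271--290.

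\bibitem[Prz86]{Prz} F.~Przytycki, Riemann map and holomorphic dynamics, \emph{Invent. Math.} 85 (1986), 439--455.

\bibitem[SZ26]{SZ} F.~Shao and W.~Zhan, Proof of the planar Khavinson--Shapiro conjecture, arXiv:2608.29909.

\bibitem[Tre23]{Tre} L.~N. Trefethen, Polynomial and rational convergence rates for Laplace problems on planar domains, arXiv:2311.17718.

\bibitem[Vek67]{Vek} I.~N. Vekua, \emph{New Methods for Solving Elliptic Equations}, North-Holland, 1967.

\bibitem[Zdu90]{Zdu} A.~Zdunik, Parabolic orbifolds and the dimension of the maximal measure for rational maps, \emph{Invent. Math.} 99 (1990), 627--649.

\end{thebibliography}

\end{document}
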